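# Excluded small clusters and the Coulomb blockade exponent in a two-dimensional granular system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the dc conductivity of a planar mixture of metallic and insulating grains just below the percolation threshold, where charge tunnels between metallic clusters through single insulating grains. For site percolation on the triangular lattice we determine the conductivity, up to subpolynomial factors, for any monotonic dependence of the tunneling conductance on cluster size. As a special case we prove the scaling relation that Ioselevich and Lyubshin proposed for the exclusion of small clusters. We also determine the screened capacitance of every cluster, which is parametrically smaller than they assumed. This changes the temperature dependence: a monolayer film has $\sigma\propto T^\Theta$ with $\Theta=(\beta-3/4)/\max(1,\beta)$, where $\beta$ is the resistance exponent of critical percolation. The accepted value of $\beta$ gives $\Theta\approx0.23$, twice the value given by the earlier formula.

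---

Films of metallic and insulating nanoparticles conduct even when the metal does not percolate, because electrons tunnel from one metallic cluster to the next. On cooling, small clusters become Coulomb blockaded and drop out of this process. Near the threshold clusters of all sizes are present, so they drop out gradually, and the conductivity should fall as a power of temperature [1]. Here we find that power in two dimensions.

Let each site of the triangular lattice be a grain, independently metallic with probability $x<x_c=1/2$ and insulating otherwise. Distances are measured in the maximum norm of the lattice coordinates, and $B(u,a)$ is the box of radius $a$ around $u$. A metallic cluster $K$ is an ideal conductor with $|K|$ grains and size $D_K=1+\operatorname{diam}K$. A *link* is an insulating site adjacent to two distinct clusters. It provides a conductance $g(K,K')\le1$ between each such pair. A potential $f$, constant on clusters, dissipates the power

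$$H(f)=\sum_{\text{links }v}\ \sum_{K,K'\text{ adjacent to }v}g(K,K')\,(f_K-f_{K'})^2. \tag{1}$$

To define the conductivity $\sigma$, keep the links in a strip of width $N$ and choose two cross-sections a distance $N$ apart. Hold the clusters reaching beyond them at potentials 0 and 1, minimize $H$, and let $N\to\infty$. Our bounds hold almost surely for both the upper and the lower limit. The correlation length is $\xi=(x_c-x)^{-\nu+o(1)}$ with $\nu=4/3$, and $o(1)$ always refers to $x\to x_c$.

Without Coulomb effects one expects $\sigma\sim(x_c-x)^{-s}$ [2]. Ioselevich and Lyubshin [1] argued that removing the clusters with fewer than $n$ grains multiplies $\sigma$ by $n^{-\theta}$. They estimated the charging energy of a cluster as $D_K^{-1-s/\nu}$ and deduced $\sigma\propto T^\Theta$. In two dimensions their exponents are

$$\theta=\frac{s-1}{\nu d_f},\qquad \Theta=\frac{s-1}{\nu+s},\qquad d_f=\frac{91}{48}. \tag{2}$$

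The derivation was a scaling argument, supported by simulations of $\theta$. The same charging energy was later used at lower temperatures [3]. We shall see that the first relation in (2) is correct and that the second must be replaced.

Our starting point is a recent theorem of Đanković, Markering, Miller and Yuan [4, Corollary 1.3]. There is an exponent $\beta$, lying in $[3/4,4/3]$ by [5], such that the resistance $\mathcal R_b$ between the origin and $\partial B(0,b)$ in the incipient infinite cluster satisfies

$$\mathbb P\big(\mathcal R_b\notin[b^{\beta-\epsilon},b^{\beta+\epsilon}]\big)\le C_{\epsilon,A}\,b^{-A}\qquad\text{for all }\epsilon,A>0. \tag{3}$$

This theorem concerns a single cluster exactly at $x_c$. We need a network of many clusters away from $x_c$.

Put $w=\xi\ln^2\xi$ and $\Lambda=\xi^3$. A statement about $B(0,10\Lambda)$ holds *with overwhelming probability* (w.o.p.) if it follows from an event that depends only on $B(0,20\Lambda)$ and fails with probability $O(\xi^{-A})$ for every $A$. We write $X\prec Y$ if, for each $\epsilon>0$, $X\le\xi^\epsilon Y$ w.o.p. By a union bound, such statements hold at all positions and scales at once.

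The charging energy of $K$ is $E_K=E_0/\mathcal C_K$. The capacitance $\mathcal C_K$ is the infimum of $\mathcal E(f)=\sum_{\rm bonds}(\nabla f)^2$ over potentials that equal 1 on $K$ and are constant on every other cluster. We treat two geometries. In a *film*, the grains form one layer of an infinite stack of triangular lattices whose other layers are insulating, and $f$ has finite support. In *planar electrostatics*, the field is confined to the layer, and $f$ vanishes beyond distance $\xi^2$ from $K$. Our first result is that w.o.p. every cluster satisfies

$$|K|=D_K^{d_f}\xi^{o(1)},\qquad \mathcal C_K=D_K^{\chi}\xi^{o(1)},\qquad \chi=\begin{cases}\max(1,\beta)&\text{film},\\ \beta&\text{planar}.\end{cases} \tag{4}$$

The law for the mass is the familiar one. The law for the capacitance differs from that of [1], which corresponds to $\chi=1+\beta$.

Our second result gives $\sigma$ for size-dependent links. For a nondecreasing function $\varphi$ with values in $[0,1]$, which may depend on $x$, define

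$$S_\varphi(b)=\sup_{1\le a\le b}\varphi(a)\,a^{3/4}(\xi/a)^\beta. \tag{5}$$

Write $D=\min(D_K,D_{K'})$. For any fixed $\eta>0$ and $x$ close enough to $x_c$,

$$\begin{aligned}
g(K,K')\le\varphi(D)\ \text{w.o.p.}\quad&\Longrightarrow\quad\sigma\le\xi^{\eta}S_\varphi(\xi^{1+\eta}),\\
g(K,K')\ge\varphi(D)\ \text{w.o.p.}\quad&\Longrightarrow\quad\sigma\ge\xi^{-\eta}S_\varphi(\xi^{1-\eta}).
\end{aligned} \tag{6}$$

Two laws follow. If the clusters with $|K|<n$ are removed and $g=1$ otherwise, then

$$\sigma=\xi^{\beta+o(1)}n^{-\theta},\qquad \theta=\frac{\beta-3/4}{d_f},\qquad 1\le n\le\xi^{d_f-\eta}, \tag{7}$$

while $\sigma=0$ for $n\ge\xi^{d_f+\eta}$. Thus $s=\nu\beta$, and $\theta$ agrees with (2).

For the Coulomb blockade let $g(K,K')=\Phi(\max(E_K,E_{K'})/T)$. Then

$$\sigma=\xi^{\beta+o(1)}\Big(\frac{T}{E_0}\Big)^{\Theta},\qquad \Theta=\frac{\beta-3/4}{\chi},\qquad \xi^{-\chi+\eta}\le \frac{T}{E_0}\le1. \tag{8}$$

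This holds for every nonincreasing $\Phi$ with values in $[0,1]$ such that $\Phi(1)>0$ and $\Phi(t)\le Ct^{-\Theta}$. It includes the sharp cutoff of [1] and the activation factor $e^{-t}$.

| | $\chi$ | $\Theta$ | value of $\Theta$ |
|---|---|---|---|
| Estimate of [1] | $1+\beta$ | $(s-1)/(\nu+s)$ | 0.117 |
| Film | $\max(1,\beta)$ | $(s-1)/\max(\nu,s)$ | 0.233 |
| Planar electrostatics | $\beta$ | $1-1/s$ | 0.237 |

*Table I. Two-dimensional exponents, evaluated with Grassberger's estimate $\beta=0.9826(8)$ [6]. The table in [1] lists 0.14 for the first row.*

Besides (3), the proofs use three standard facts about planar percolation [7–9]. We call the two kinds of grains colors. Paths are self-avoiding, with loops erased after concatenation, and lengths are rounded to integers.

1. The Russo–Seymour–Welsh (RSW) bounds hold for both colors up to the scale $\xi$. A metallic path extends from a given site to distance $b$ with probability at most $Ce^{-cb/\xi}$. Hence w.o.p. all $D_K\le w/10$, and for $a\le\xi$ every box of side $a\ln^2\xi$ contains a metallic path of diameter $a$. By the BK inequality, a box of radius $O(a)$, with $a\le\xi$, contains $\prec1$ disjoint insulating paths of diameter at least $a$.

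2. For $a\le b\le\xi$, the one-arm probability to distance $a$ is $a^{-5/48}\xi^{o(1)}$. The critical probability of four alternating arms between radii $a$ and $b$ is $\pi(a,b)=(a/b)^{5/4}\xi^{o(1)}$. Put $\Delta_R=1/(R^2\pi(1,R))$. Then $x_c-x$ is of order $\Delta_\xi$, and $\Delta_\xi\le C\Delta_R$ for $R\le\xi$. At concentration $x_c+\lambda\Delta_R$, a rectangle of size $R$ and fixed shape has a metallic crossing with probability close to 1 if $\lambda$ is large.

3. Couple all concentrations through independent uniform labels, and let $x_1\le x_2$ lie within $\lambda\Delta_R$ of $x_c$. Call four alternating arms *mixed* if the metallic ones are metallic at $x_2$ and the insulating ones are insulating at $x_1$. For $a\le b\le R$, mixed arms between radii $a$ and $b$ have probability at most $C_\lambda\pi(a,b)$ [10,11].

We first turn these probabilities into bounds on numbers of sites. Let $F_v(a)$ be events that shrink as $a$ grows, depend only on $B(v,a)$, and have probability at most $qa^{-\alpha}\xi^{o(1)}$, with $q\le1$ and $\alpha\le2$. Let $\mathcal N(a,b)$ count the sites $v$ in a box of radius $b\ge a$ for which $F_v(a)$ occurs. Then

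$$\mathcal N(a,a)\prec a^{2-\alpha}. \tag{9}$$

If in addition $qb^2a^{-\alpha}\le\xi^{-\eta}$, then for every $A$ there is a constant $k$ such that

$$\mathbb P\big(\mathcal N(a,b)>k\big)\le\xi^{-A}. \tag{10}$$

To see this, put $J=\xi^\epsilon$. The count $\mathcal N(a,a)$ is at most a sum of $O(J^2)$ counts $\mathcal N(a/J,a/J)$, which split into $O(1)$ independent families. Suppose each term is $\prec J^2(a/J)^{2-\alpha}$. Its mean is at most $(a/J)^{2-\alpha}\xi^{o(1)}$, so Chernoff's bound gives $\mathcal N(a,a)\prec J^2a^{2-\alpha}$. Starting from the trivial case $a\le J$, we need a bounded number of steps. Since $\epsilon$ is arbitrary, (9) follows.

For (10), take $\epsilon<\eta/8$. At each step, and in a last step from radius $a$ to radius $b$, the expected number of nonzero terms is at most $\xi^{-\eta/2}$. Their number is therefore bounded by a constant, except with an arbitrarily small power of $1/\xi$ as probability. Multiplying over the steps gives (10).

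A link between clusters of size at least $a$ has four arms to a distance of order $a$. Thus (9) gives, for $a\le\xi$,

$$\#\{\text{links with }D\ge a\text{ in a box of side }a\}\prec a^{3/4}. \tag{11}$$

Applied to one arm, (9) gives $|K|\prec D_K^{d_f}$.

Next we show that a small change of concentration moves paths only slightly. This is a quantitative form of the stability idea of Garban, Pete and Schramm [11]. In the setting of fact 3, put $\Delta=x_2-x_1$. A site is *switching* if it is insulating at $x_1$ and metallic at $x_2$. It is *$b$-important* if four mixed arms join its neighbors to distance $b$. Every site counts as 1-important.

Let $b\le R$ be a power of two with $\Delta b^{3/4}\le\xi^{-\eta}$, and put $h=2b\ln\xi$. Take any configuration between those at $x_1$ and $x_2$, and in it a path $\gamma$ of one color whose ends are more than $3h$ apart. Remove from that color any set of switching sites that are not $b$-important. W.o.p., for all these choices, *a path of that color survives within distance $h$ of $\gamma$*. We call it a *shadow* of $\gamma$. Each end of $\gamma$ is joined to the corresponding end of the shadow, in the original configuration, by a path of that color within distance $h$ of that end.

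For the proof, assign a switching site to class $a=2,4,\dots,b$ if it is $a/2$-important but not $a$-important. A cell of side $a$ contains a site of class $a$ with probability at most $\Delta a^{3/4}\xi^{o(1)}\le\xi^{-\eta/2}$. These events have finite range on the grid of cells. Counting sequences of nearby cells shows that w.o.p. the boxes $B(v,a)$ of class $a$ form components of diameter at most $a\ln\xi$.

Now remove the sites one at a time, class by class. Suppose the current path passes through a removed site $v$ of class $a$. If both halves of the path reach $\partial B(v,a)$, their initial segments are connected in $B(v,a)\setminus\{v\}$. Otherwise two arms of the opposite color would separate them, and $v$ would be $a$-important. We reroute the path through this connection. If one half stays inside $B(v,a)$, we delete that half. During class $a$, the path and its ends move only within components that the path already meets. The total displacement is at most $\sum_a a\ln\xi\le h$, as claimed.

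It is convenient to describe resistances by the modulus of a path family [12,13]. Divide the lattice into cells $Q$ of side $\ell$. For a family $\Gamma$ of paths, set

$$M_\ell(\Gamma)=\min\Big\{\sum_Q m_Q^2:\ m\ge0,\ \sum_{Q\text{ met by }\gamma}m_Q\ge1\text{ for all }\gamma\in\Gamma\Big\}. \tag{12}$$

Weights satisfying the constraint are *admissible*. We write $M=M_1$, denote weights on single sites by $\rho$, and call their sum along a path its $\rho$-length. The modulus is subadditive in $\Gamma$. A bound $M(\Gamma)\ge M_0$ means that, for every $\rho$, some path of $\Gamma$ has $\rho$-length at most $\|\rho\|_2/\sqrt{M_0}$.

For the paths joining two disjoint sets, $M$ equals the electrical conductance up to a constant factor. We also use the duality formula [13]

$$\frac1{M_\ell(\Gamma)}=\min_\mu\Omega_\ell(\mu),\qquad \Omega_\ell(\mu)=\sum_Q\mu(\gamma\text{ meets }Q)^2, \tag{13}$$

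where $\mu$ runs over probability measures on $\Gamma$.

The central estimates concern the *insulating* paths at concentration $x$, for $1\le a\le\xi$. First, for every insulating path $\gamma$ of diameter at most $a$,

$$1/M\{\text{insulating paths with the ends of }\gamma,\text{ within distance }a\text{ of }\gamma\}\prec a^\beta. \tag{14}$$

Second, for every site $u$,

$$M\{\text{insulating paths in }B(u,3a)\text{ of diameter at least }a\}\prec a^{-\beta}. \tag{15}$$

By covering, (15) extends to a box of radius $b\ge a$ at the cost of a factor $(b/a)^2$.

Before proving these estimates, we note that they allow a change of resolution. If (15) holds at scale $\ell$, then for insulating paths of diameter at least $2\ell$,

$$\Omega_\ell(\mu)\prec\ell^{-\beta}\Omega_1(\mu)\ \text{ for all }\mu,\qquad\text{and hence}\qquad M(\Gamma)\prec\ell^{-\beta}M_\ell(\Gamma). \tag{16}$$

Indeed, let $\rho_Q$ be the optimal weight in (15) for the box centered on $Q$. A path that meets $Q$ has $\rho_Q$-length at least 1, so $\mu(\gamma\text{ meets }Q)\le\sum_v\rho_Q(v)\mu(v\in\gamma)$. Apply the Cauchy–Schwarz inequality and sum over $Q$.

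Conversely, let $\Gamma$ consist of insulating paths. Let $\Gamma^+$ consist of the insulating paths that have the ends of some $\gamma\in\Gamma$ and lie within distance $\ell$ of it. If (14) holds at scale $\ell$, then

$$M_\ell(\Gamma)\prec\ell^\beta M(\Gamma^+). \tag{17}$$

To prove this, take $\rho$ admissible for $\Gamma^+$. Cut $\gamma$ into disjoint arcs of diameter $\ell$, the last possibly shorter. By fact 1, $\prec1$ arcs start in each cell $Q$. By (14), each can be replaced by a path of $\rho$-length $\prec\ell^{\beta/2}\|\rho\|_Q$, where $\|\rho\|_Q$ is the $\ell^2$ norm within distance $3\ell$ of the center of $Q$. Hence $m_Q=\xi^\epsilon\ell^{\beta/2}\|\rho\|_Q$ is admissible for $\Gamma$, which gives (17).

We now prove (14) and (15) at $x_c$, where the two colors are equivalent and $\xi$ is just a large parameter. Any configuration in $B(0,b)$ that joins 0 to the boundary has probability, under the incipient cluster measure, at least $b^{-C}$ times its ordinary probability. This is because RSW and the FKG inequality extend an arm outward from any boundary site at polynomial cost.

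Hence (3) implies the following w.o.p. Whenever an insulating path joins a site $y$ to $\partial B(y,b)$, with $b\le\xi$, the family of these paths has modulus $b^{-\beta}\xi^{o(1)}$. For $b\le\xi^\epsilon$ the trivial polynomial bounds suffice. Also, by Menger's theorem and fact 1, there is a set $W_u$ of $\prec1$ insulating sites meeting every insulating path from $B(u,b)$ to $\partial B(u,2b)$.

Paths of bounded diameter are trivial in both estimates. For (14), put $b=(\operatorname{diam}\gamma)/20$, cover $\gamma$ by $O(1)$ boxes $B(u,b)$, and let $W$ be the union of their sets $W_u$. Fix $\rho$. Every $y\in\gamma$ is joined to $\partial B(y,4b)$ by an insulating path of $\rho$-length $\prec b^{\beta/2}\|\rho\|_2$, and this path meets $W$. Assign to $y$ a site of $W$ on it.

The sites assigned to consecutive points of $\gamma$ are joined by at most twice that length. They form a connected graph with at most $|W|$ vertices. So the ends of $\gamma$ are joined by a path of $\rho$-length $\prec|W|\,b^{\beta/2}\|\rho\|_2$. This proves (14), even with paths within distance $a/5$ of $\gamma$.

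For (15), put $b=a/20$ and cover $B(u,3a)$ in the same way. Every path in question passes through a site $y\in W$ and continues to $\partial B(y,4b)$. Subadditivity gives (15).

To pass from $x_c$ to $x$ we use induction on the scale. If $a\le\xi^{1/3}$, then $a^2(x_c-x)\to0$. Probabilities in a box of radius $O(a)$ are then at most a constant times their critical values, so (14) and (15) carry over.

Fix $\eta<1/10$ and let $\xi^{1/3}<a\le\xi^{1-5\eta}$. Assume both estimates hold up to the scale $\ell=a\xi^{-\eta}$. Take $x_1=x$, $x_2=x_c$, and $b$ of order $a\xi^{-2\eta}$, so that $h\ll\ell$. Let $Z$ be the set of $b$-important switching sites in $B(u,10a)$. Since

$$(x_c-x)\,a^2b^{-5/4}=(a/\xi)^{3/4}\xi^{5\eta/2+o(1)}\le\xi^{-\eta},$$

(10) gives $|Z|\le k$, except with probability $\xi^{-A}$.

Let $\omega'$ be the critical configuration with the sites of $Z$ made insulating. There are only polynomially many ways to alter $k$ sites, so w.o.p. the critical estimates hold after all such alterations. They therefore hold in $\omega'$. Insulating paths of $\omega'$ are insulating at $x$, and insulating paths at $x$ have shadows in $\omega'$.

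In (14) we may assume $\operatorname{diam}\gamma>\ell$. Split $\gamma$ into at most two paths, each with ends at least $\ell/4$ apart. Apply the critical estimate to their shadows, and the induction hypothesis to the short paths joining their ends to those of the shadows. The replacements stay within distance $a$ of $\gamma$ and have total $\rho$-length $\prec a^{\beta/2}\|\rho\|_2$. This is (14).

In (15) it suffices to consider the subfamily $\Gamma$ of paths whose ends are at least $a$ apart. Let $\Gamma'$ be the family of their shadows. Every cell met by a shadow touches a cell met by the original path, so $M_\ell(\Gamma)\le CM_\ell(\Gamma')$. Use (16) at $x$, and then (17) and (15) in $\omega'$:

$$M(\Gamma)\prec\ell^{-\beta}M_\ell(\Gamma)\le C\ell^{-\beta}M_\ell(\Gamma')\prec M(\Gamma'^+)\prec a^{-\beta}.$$

As $A$ is arbitrary, the induction step is complete. A bounded number of steps reaches $\xi^{1-5\eta}$. Cutting paths into arcs and covering boxes extends both estimates to $a\le\xi$ at the cost $\xi^{O(\eta)}$, and $\eta$ is arbitrary. This proves (14) and (15). For $a\ge2\xi$, the family in (15) has $M_\xi\le C$, so by (16) its modulus is $\prec\xi^{-\beta}$.

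We can now derive the upper bound in (6). Inside a $3\Lambda\times\Lambda$ rectangle take of order $\Lambda/w$ lengthwise strips of width $w$, at distance $w$ from each other and from the long sides. No cluster spans the width of a strip, so each strip has a lengthwise insulating crossing. Choosing one of these uniformly gives $\Omega_\xi\prec1$.

By (13) and (17), the rectangle has a random insulating crossing $\mu$ with $\Omega_1(\mu)\prec\xi^\beta$. By (16), this *same* $\mu$ satisfies $\Omega_a(\mu)\prec(\xi/a)^\beta$ for all $a\le\xi$. Let $g(v)$ be the total conductance provided by a link $v$. Sorting links by the dyadic scale $a$ of $D$ and using (11), we obtain

$$\sum_vg(v)\,\mu(v\in\gamma)^2\prec\sum_{a\le w/2}\varphi(2a)\,a^{3/4}(\xi/a)^\beta\prec S_\varphi(w). \tag{18}$$

Divide the plane into blocks of side $\Lambda$. Call a block *regular* if the estimates we use hold around it, with a fixed small $\epsilon$. Regularity has finite range on the grid of blocks, and its probability tends to 1. Therefore, almost surely for large $N$, a given rectangle with sides proportional to $N$ is crossed by at least $cN/\Lambda$ disjoint paths of regular blocks [14,15].

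Take such paths running across the middle third of the sample and extending a distance $N$ beyond its edges. Choose one uniformly. In each of its blocks, sample the crossings of the horizontal and vertical rectangles centered there. Their union contains an insulating path separating the electrodes, since clusters touching the sample are too short to go around it.

Let $f_K$ be the probability that $K$ lies to the right of this path. Across a link $v$, the change in $f$ is at most the probability that $v$ lies on the path. A given block is used with probability $O(\Lambda/N)$, and there are $O(N^2/\Lambda^2)$ blocks. So $H(f)$ is at most a constant times the bound (18). This proves the first line of (6).

The lower bound needs many links between large clusters. We find them by turning a few insulating grains metallic, following the idea of Coniglio [16] that was also used in [1]. Fix a small $\eta$ and a scale $a$ with $\xi^\eta\le a\le\xi^{1-5\eta}$. Set

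$$R=a\xi^{4\eta},\qquad b\approx a\xi^{2\eta},\qquad x_1=x,\qquad x_2=x_c+\lambda\Delta_R,$$

with $\lambda$ a large constant. Then $\Delta=R^{-3/4}\xi^{o(1)}$, and shadows exist with $h\ll R$.

A *chain* is a path at concentration $x$ made of metallic pieces of diameter at least $a$, separated by single insulating sites. Consider a $3R\times R$ rectangle. With probability close to 1, the concentric $4R\times R/2$ rectangle has a lengthwise metallic crossing at $x_2$. This crossing has a shadow whose insulating sites at $x$ are all switching and $b$-important.

Suppose two such sites lie at distance $r\le3a$. Each has mixed arms to distance $r/3$, and there are mixed arms from radius $2r$ to radius $b$ around the first. These three events and the labels of the two sites are independent. The expected number of such pairs near the rectangle is therefore at most

$$\xi^{o(1)}\Delta^2R^2\sum_{r\le3a}r\cdot r^{-5/2}(r/b)^{5/4}=\xi^{-\eta/2+o(1)}.$$

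So, with probability close to 1, the shadow becomes a chain after any short end piece is deleted together with its adjacent insulating site.

Call the rectangle *good* if, given the configuration at $x$, the following has conditional probability at least $1/2$: a chain within distance $R$ of the rectangle crosses it lengthwise, and all insulating sites of that chain are switching. Goodness depends only on nearby sites at $x$, and its probability is close to 1.

Given a potential $f$, let $\rho(v)$ be the largest difference of $f$ between clusters of size at least $a$ adjacent to the insulating site $v$. Put $\rho(v)=0$ if there are fewer than two such clusters. By (11), $\rho$ is supported on $\prec\xi^{8\eta}a^{3/4}$ sites near the rectangle.

Each insulating site is switching with conditional probability at most $2\Delta$. By Markov's inequality, a good rectangle is crossed by a chain of $\rho$-length at most $8\Delta\sum\rho(v)$. By the Cauchy–Schwarz inequality, the square of this length is $\prec\xi^{2\eta}a^{-3/4}\sum\rho(v)^2$. Both sums run over the neighborhood of the rectangle.

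Put $\ell'=R\ln^2\xi$ and $\ell=R\ln^4\xi$, and call a cluster *large* if its diameter is at least $\ell'$. Every cell $Q$ of side $\ell$ meets a large cluster. Let $u_Q$ be its center, and let $I_Q$ be the interval spanned by the values of $f$ on the large clusters meeting $B(u_Q,3\ell)$.

Cover $B(u_Q,4\ell)$ by horizontal and by vertical strips of width $\ell'/10$. By a Peierls estimate, w.o.p. each strip is crossed lengthwise by a sequence of good rectangles, each crossing the next. The chosen chains of these $\prec1$ rectangles are connected through shared sites. Every large cluster meeting $B(u_Q,3\ell)$ crosses a strip transversally, so it meets one of the chains. Along the chains, $f$ changes by at most $\rho(v)$ at each insulating site. If $g\ge\varphi(D)$, we conclude that

$$\varphi(a)\,|I_Q|^2\prec\xi^{2\eta}a^{-3/4}H\big(f;B(u_Q,5\ell)\big), \tag{19}$$

where $H(f;B)$ is the part of (1) coming from links in $B$.

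To go from the scale $\ell$ to $\xi$, take clusters $K,K'$ of diameter at least $\xi$ that meet $B(u,3w)$. Let $\tau$ lie between $f_K$ and $f_{K'}$ and differ from all values of $f$. We claim that the insulating sites in the cells with $\tau\in I_Q$ separate $K$ from $K'$ in $B(u,4w)$.

Suppose a path from $K$ to $K'$ avoids these sites. Give each of its sites in a large cluster the sign of $f-\tau$. Give each of its insulating sites the sign of $I_Q-\tau$, where $Q$ is the cell containing it. Successive signed sites are either adjacent, or are both insulating and at most $\ell'+1$ apart. In either case one large cluster determines both signs. The sign is then constant along the path, a contradiction.

We use an elementary geometric fact. If a set separates two connected sets in a box, one of its connected components does so [17]. If that component is small compared with the box, its bounding box must contain one of the two sets, since the complement of the bounding box is connected.

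Apply this to paths of diameter at least $\xi/2$ in $K$ and $K'$. The separating set then contains an insulating path with ends at least $\xi/10$ apart. By (17) and (15), the family of such paths in $B(u,4w)$ has $M_\ell\prec(\ell/\xi)^\beta$. For its optimal weight $m$ we have $\sum_{Q:\,\tau\in I_Q}m_Q\ge1$. Integrating over $\tau$ gives $|f_K-f_{K'}|\le\sum_Qm_Q|I_Q|$. Together with (19) and $\beta\le4/3$, this yields

$$\varphi(a)\,a^{3/4}(\xi/a)^\beta\,(f_K-f_{K'})^2\prec\xi^{8\eta}H\big(f;B(u,6w)\big). \tag{20}$$

In regular blocks, attach to each point $u$ of a grid of spacing $w$ the value of $f$ on a cluster of diameter at least $\xi$ meeting $B(u,w)$. Equation (20) bounds the Dirichlet energy of this grid function. By the two-dimensional Poincaré inequality, its averages over adjacent blocks differ by at most a constant times the square root of its energy in those blocks.

These averages go from 0 to 1 along each of $cN/\Lambda$ disjoint regular block paths joining the electrodes. Summing over the paths and applying the Cauchy–Schwarz inequality gives

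$$\sigma\ge\xi^{-9\eta}\varphi(a)\,a^{3/4}(\xi/a)^\beta.$$

Scales $a<\xi^\eta$ are covered by the monotonicity of $\varphi$, at a further cost $\xi^{O(\eta)}$. Since $\eta$ is arbitrary, (6) is proved.

It remains to prove (4). For the lower bound on the mass we use the lowest-crossing method, as in [18]. Put $a=\min(\operatorname{diam}K,\xi)$ and $b=a/(100\ln^2\xi)$. We may assume $b\ge1$. The cluster crosses some $a\times a$ box, say from left to right. It therefore contains one of the successive lowest disjoint metallic crossings of that box.

Condition on such a crossing $\gamma$. The sites above it remain independent. Choose $\ln^2\xi$ disjoint columns of width $20b$. In each, let $y$ be the highest site of $\gamma$ in the central subcolumn of width $b$. The $b\times b$ box of this subcolumn just above $y$ is unexplored.

Temporarily resample the sites not above $\gamma$. The second-moment bound [18], RSW and FKG give the following event a probability bounded below. At least $b^{d_f}\xi^{-o(1)}$ sites of that box are connected inside it to a metallic path leading to a circuit around $y$ in $B(y,5b)$. This path and circuit meet $\gamma$, and lie above $\gamma$ until they first do so. The sites are thus attached to $\gamma$ in the actual configuration. The trials in different columns are independent, so w.o.p. one succeeds. Hence $D_K^{d_f}\prec|K|$.

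For the capacitance, clusters of bounded size are trivial. To obtain a lower bound, let $X_\tau$ be the set of insulating sites $v$ such that $\tau$ lies between $f(v)$ and the value at some neighbor in the layer. For any weight $\rho$,

$$\int d\tau\sum_{v\in X_\tau}\rho(v)\le C\|\rho\|_2\,\mathcal E(f)^{1/2}, \tag{21}$$

where only bonds touching the support of $\rho$ need be counted.

In planar electrostatics, for $1/2<\tau<1$, the set $X_\tau$ contains a circuit around $K$ within distance $\xi^2+1$. Sort these circuits by their dyadic diameter $a\ge D_K/4$. By (15) and its extension to $a>\xi$, their family has modulus $\prec\sum_a\min(a,\xi)^{-\beta}\prec D_K^{-\beta}$. Then (21) gives $D_K^\beta\prec\mathcal C_K$.

In a film, a connected set of diameter $r$ has three-dimensional capacity at least $cr/\ln r$. This follows by spreading a charge uniformly over $r$ of its sites with distinct values of one coordinate. Hence $D_K\prec\mathcal C_K$. Moreover, either $\mathcal E(f)\ge\xi^{3/2}\ge D_K^\beta$, or the component of $\{f\ge1/2\}$ containing $K$ has diameter less than $\xi^2$. In the second case the planar argument applies. Thus $D_K^\chi\prec\mathcal C_K$ in both geometries.

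For the upper bound, cut an insulating circuit on the outer boundary of $K$ into $\prec1$ arcs of diameter at most $\min(D_K/10,\xi)$. Replace each arc by the random path supplied by (13) and (14). An arc and its replacement form a loop too small to wind around $K$. So the resulting random loop still surrounds $K$, and it has $\Omega_1\prec D_K^\beta$.

Let $f(v)$ be the probability that $v$ lies on this loop or is separated by it from infinity. Then $f$ is constant on clusters, equals 1 on $K$, and is supported within distance $2D_K$ of $K$. Its planar energy satisfies $\mathcal E(f)\le C\Omega_1\prec D_K^\beta$. This settles planar electrostatics.

For a film we extend this $f$ to the other layers. The least energy of an extension is comparable to

$$\sum_{y\ne z}\frac{(f(y)-f(z))^2}{|y-z|^3}, \tag{22}$$

because both quadratic forms have Fourier symbols comparable to $|\mathbf k|$.

Let $|y-z|\le a\le D_K$. For $\tau$ between $f(y)$ and $f(z)$, the set $X_\tau$ separates $y$ from $z$ in $B(y,10a)$. By the geometric fact above, it has a component of some dyadic size $b\le Ca$ within distance $Cb$ of $y$ or $z$. Equations (15) and (21) give

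$$|f(y)-f(z)|\prec\sum_{b\le Ca}b^{-\beta/2}\Big[\mathcal E\big(f;B(y,Cb)\big)^{1/2}+\mathcal E\big(f;B(z,Cb)\big)^{1/2}\Big],$$

where $\mathcal E(f;B)$ is the planar energy in $B$. Squaring and summing, with $\beta<2$, we find

$$\sum_{|y-z|\le a}(f(y)-f(z))^2\prec a^{4-\beta}\mathcal E(f).$$

The dyadic scales $a\le D_K$ therefore contribute $\prec\sum_aa^{1-\beta}D_K^\beta\prec D_K^{\max(1,\beta)}$ to (22). The larger scales contribute $O(D_K)$, since $0\le f\le1$ and its support has area $O(D_K^2)$. This completes the proof of (4).

The result has a simple meaning. A bulk composite divides the Coulomb interaction by a scale-dependent dielectric constant. In a monolayer the field can leave the plane, as is familiar from screening in thin films [19]. The capacitance $D_K^\beta$ through the layer then acts in parallel with the capacitance $D_K$ through the surrounding space. The estimate of [1] amounts to multiplying them.

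The laws (7) and (8) now follow. For (7), put $r=n^{1/d_f}$. By (4), the conductances lie w.o.p. between two step functions of $D$, with steps at $r\xi^{\pm\epsilon}$. Since $\beta\ge3/4$, the supremum in (5) is attained at the step, or at $a=1$ if the step lies below 1. Thus $\sigma=\xi^{\beta+o(1)}r^{3/4-\beta}$. If $n\ge\xi^{d_f+\eta}$, the upper bound in (6) vanishes.

For (8), put $r=(E_0/T)^{1/\chi}$. By (4), the conductances lie w.o.p. between the two functions $\Phi\big(\xi^{\pm\epsilon}(r/D)^\chi\big)$. For the smaller one, choose $a=r\xi^{\epsilon/\chi}$ in (5) and use $\Phi(1)>0$. The larger one is at most $C\xi^{\epsilon\Theta}(D/r)^{\beta-3/4}$, which bounds every term in (5). Both give $\xi^\beta r^{3/4-\beta}$ up to a factor $\xi^{O(\epsilon)}$, and this is (8).

The exponent in the condition on $\Phi$ cannot be lowered. If $\Phi(t)=\min(1,t^{-\kappa})$ with $\kappa<\Theta$, the supremum in (5) moves to $a=1$, and $\sigma=\xi^{\beta+o(1)}(T/E_0)^\kappa$.

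In conclusion, the conductivity of the planar link network is given by the single formula (5)–(6) for any monotonic size dependence of the links. It proves the excluded-cluster relation of [1]. Combined with the screened capacitances, it gives a different Coulomb blockade exponent, and it places the lower end of the proven power-law range near $E_0\xi^{-\chi}$.

These results are proved for the triangular lattice with ideally conducting clusters, up to factors $\xi^{o(1)}$. As in [1], the dependence of $g$ on single-cluster charging energies is part of the model. The relations hold whatever the value of $\beta$, but for $\theta>0$ and the numbers in Table I we rely on the published estimate [6]. The three-dimensional relations of [1] are not addressed here.

---

[1] A. S. Ioselevich and D. S. Lyubshin, *Percolation with excluded small clusters and Coulomb blockade in a granular system*, arXiv:0910.2782.

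[2] A. L. Efros and B. I. Shklovskii, Phys. Status Solidi B **76**, 475 (1976).

[3] A. S. Ioselevich, *Coulomb zero bias anomaly for fractal geometry and conductivity of granular systems near the percolation threshold*, arXiv:0912.1701.

[4] I. Đanković, M. Markering, J. Miller and Y. Yuan, *The scaling limit of random walk and the intrinsic metric on planar critical percolation*, arXiv:2604.14122.

[5] J. Miller and Y. Yuan, *Existence and uniqueness of the canonical Brownian motion in non-simple conformal loop ensemble gaskets*, arXiv:2512.04807.

[6] P. Grassberger, Physica A **262**, 251 (1999).

[7] H. Kesten, Commun. Math. Phys. **109**, 109 (1987).

[8] P. Nolin, Electron. J. Probab. **13**, 1562 (2008).

[9] S. Smirnov and W. Werner, Math. Res. Lett. **8**, 729 (2001); G. Lawler, O. Schramm and W. Werner, Electron. J. Probab. **7**, no. 2 (2002).

[10] M. Damron, A. Sapozhnikov and B. Vágvölgyi, Ann. Probab. **37**, 2297 (2009), Lemma 6.3.

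[11] C. Garban, G. Pete and O. Schramm, arXiv:1305.5526, Lemma 8.4; and arXiv:1309.0269, Sec. 1.3, proposition "Near-critical stability".

[12] R. J. Duffin, J. Math. Anal. Appl. **5**, 200 (1962).

[13] N. Albin and P. Poggi-Corradini, *Minimal subfamilies and the probabilistic interpretation for modulus on graphs*, arXiv:1605.08462.

[14] T. M. Liggett, R. H. Schonmann and A. M. Stacey, Ann. Probab. **25**, 71 (1997).

[15] G. Grimmett, *Percolation*, 2nd ed. (Springer, 1999), Ch. 11.

[16] A. Coniglio, J. Phys. A **15**, 3829 (1982).

[17] Á. Timár, Proc. Amer. Math. Soc. **141**, 475 (2013).

[18] H. Kesten, Probab. Theory Relat. Fields **73**, 369 (1986); A. A. Járai, Ann. Probab. **31**, 444 (2003).

[19] L. V. Keldysh, JETP Lett. **29**, 658 (1979).
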